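\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Mthm}{Main Theorem}
\def\CP{\mathbb{C}P}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Partial holomorphic semiconjugacies by path lifting]
{Partial holomorphic semiconjugacies by path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Timorin's theorem on partially defined holomorphic
semiconjugacies between rational functions.
The semiconjugacy is obtained by lifting a single isotopy repeatedly.
It is holomorphic because a hyperbolic Julia set has zero area.
\end{abstract}

\maketitle

\section{Introduction}

Following Timorin \cite{T1}, call a map from a $G_\delta$-set $A\subseteq\CP^1$ to
$\CP^1$ {\em holomorphic} if it is the uniform limit on $A$ of a sequence of maps,
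each holomorphic in the usual sense on its own open neighborhood of $A$.
Write $P_R$ for the postcritical set of a rational function $R$, that is, the smallest
closed forward invariant set containing the critical values.
All homeomorphisms will preserve orientation.
We give a new proof of the main result of \cite{T1}, in the following form.

\begin{Mthm}
Let $R$ be a hyperbolic rational function of degree at least two with $P_R$ finite.
Let $Q$ be a rational function such that
$$
\eta\circ R=Q\circ\tilde\eta
$$
for two homeomorphisms $\eta$, $\tilde\eta$ of $\CP^1$ that agree on $R(P_R)$
and are isotopic relative to this set.
Then there are a countable union $Z$ of real semi-algebraic sets of positive
codimension, with $Q^{-1}(Z)\subseteq Z$, and a holomorphic map
$\Phi:\CP^1-Z\to\CP^1$ satisfying $R\circ\Phi=\Phi\circ Q$.
Moreover, for every $p\in P_R$, the map $\Phi$ is defined and univalent near
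$\tilde\eta(p)$, and $\Phi^{-1}(p)=\{\tilde\eta(p)\}$.
\end{Mthm}

The statement in \cite{T1} also assumes that $P_R$ has at least three points, which we
do not need.
It omits the last sentence, although the construction there provides such
information.
We include that sentence because, without it, a constant map to a fixed point of $R$
would do.\footnote{The orientation convention is implicit in the use of Thurston
equivalence in \cite{T1}. If $\eta$ reverses orientation, the constant map still
satisfies the literal statement of \cite{T1}, and our theorem, applied to the mirror
image of $R$, gives a nonconstant antiholomorphic semiconjugacy.}
We also recover the explicit description of $Z$ on which applications depend,
see Theorem \ref{T:cut}.

The only earlier proof known to us is that of \cite{T1}; see also the
announcement \cite{T2}.
It runs Thurston's algorithm, and uses Teichm\"uller theory and Thurston's uniqueness
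theorem to obtain rational functions converging to $R$.
The approximations to $\Phi$ are lifts under these varying functions.
Most of the work goes into controlling the resulting errors, in a space of maps defined
on an inverse limit of Carath\'eodory compactifications.
We lift under $R$ itself, so there are no errors to control, and none of these tools
is needed.
Our approximations are merely continuous, but they converge geometrically.
They are made holomorphic afterwards, by corrections that tend to the identity.

The ingredients have precedents.
Repeated lifting of an isotopy under an expanding map goes back at least to Douady and
Hubbard \cite{DH}, and underlies the semiconjugacy theorem of Rees and Shishikura
\cite{R,S,CPT}; Ishii and Smillie \cite{IS} give an abstract version.
From \cite{T1} we take the choice of $Z$, the idea of using a metric with cylindrical
ends at $P_R$, and the comparison of two maps near such an end through the logarithm of
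their ratio.
Quasiconformal maps that are conformal outside a set of small area are familiar from
convergence proofs for Thurston's algorithm; compare \cite{RL} and
\cite[Section 4.3]{CT}.
No result of these papers is used below.
The three classical facts that we quote are stated at the start of Section \ref{s:lift}.

\section{The cut set}
\label{s:cut}

Fix $R$ and $Q$ as in the Main Theorem, and put
$$
P=P_R,\qquad P'=R(P),\qquad V=P-P'.
$$
Call an isotopy $\eta_t:\CP^1\to\CP^1$, $t\in[0,1]$, {\em admissible} if
$\eta_t|_{P'}$ does not depend on $t$ and $\eta_0\circ R=Q\circ\eta_1$.
Given such an isotopy, set
$$
B=\eta_0(P'),\qquad Z_0=\bigcup_{t\in[0,1]}\eta_t(V).
$$
We call $Z_0$ the {\em cut set}.
It is compact and disjoint from $B$.
Note also that
\begin{equation}
\label{E:B}
Q(\eta_1(P))=B\subseteq\eta_1(P).
\end{equation}

\begin{prop}
\label{P:semialg}
Some admissible isotopy from $\eta$ to $\tilde\eta$ has a real semi-algebraic cut set
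of dimension at most one.
\end{prop}

\begin{proof}
Start with the isotopy $\eta_t$ given by the hypothesis, and choose a coordinate in
which $\infty\in B$.
Take $r>0$ such that, for every $t$, the finite points of $\eta_t(P)$ are more than $2r$
apart.
For $v\in V$, choose a polygonal path $\beta_v$ from $\eta_0(v)$ to $\eta_1(v)$ with
$|\beta_v(t)-\eta_t(v)|<r$ for all $t$.
Postcompose $\eta_t$ with the homeomorphism
$$
z\mapsto z+\sum_{v\in V}\max\Bigl(0,\,1-\frac{|z-\eta_t(v)|}{r}\Bigr)
\bigl(\beta_v(t)-\eta_t(v)\bigr).
$$
This homeomorphism fixes $B$, sends $\eta_t(v)$ to $\beta_v(t)$, and is the identity
for $t=0,1$.
The new cut set is the union of the paths $\beta_v$.
\end{proof}

A nonconstant rational function is real algebraic and finite-to-one.
Hence it pulls back semi-algebraic sets of dimension at most one to sets of the same
kind, and the Main Theorem is a consequence of the next statement.

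\begin{thm}
\label{T:cut}
Let $Z_0$ be the cut set of any admissible isotopy $\eta_t$, and put
$Z=\bigcup_{n\ge 1}Q^{-n}(Z_0)$.
Then there is a holomorphic map $\Phi:\CP^1-Z\to\CP^1$ with $R\circ\Phi=\Phi\circ Q$.
For every $p\in P$, it is defined and univalent near $\eta_1(p)$, and
$\Phi^{-1}(p)=\{\eta_1(p)\}$.
\end{thm}

The set $Z_0$ constructed in \cite[Proposition 2.3]{T1} is a cut set in our sense, so
we also obtain the refined statement \cite[Theorem 2.4]{T1}.
In the application to captures described there, the isotopy drags one critical value
along a simple path, and the cut set is that path.
Theorem \ref{T:cut} asks for no regularity of the path.

\section{Lifting the isotopy}
\label{s:lift}

Let $J$ be the Julia set of $R$.
Distances and norms of derivatives refer to the spherical metric $ds$ unless we say
otherwise.
We use the following classical facts.

\begin{itemize}
\item[(F1)] Since $R$ is hyperbolic and $P$ is finite, $J$ is disjoint from $P$ and has
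zero area, and $\|DR^{\circ n}\|\to\infty$ on $J$.
Every orbit outside $J$ converges to a cycle that contains a critical point, and hence
lies in $P$.
See \cite[Section V.2]{CG} and \cite[Sections 14 and 19]{M}.

\item[(F2)] Every measurable $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient
of a unique quasiconformal homeomorphism of $\CP^1$ fixing $0$, $1$, $\infty$.
If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to 0$ almost everywhere, then the
corresponding homeomorphisms tend uniformly to the identity.
See \cite{AB,LV}.

\item[(F3)] Every homeomorphism of $\CP^1$ is isotopic, relative to a given finite
set, to a diffeomorphism that is holomorphic near this set.
(Smooth it as in \cite[Sections 1.4 and 2.1]{FM}, then straighten it on small disks.)
\end{itemize}

Two elementary remarks about a nonconstant rational function $F$ will each be used
twice.

\begin{lem}
\label{L:elem}
Let $\Omega\subseteq\CP^1$ be open and $g:\Omega\to\CP^1$ continuous.
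\begin{itemize}
\item[(a)] If $F\circ g$ is holomorphic and finite-to-one, then $g$ is holomorphic.
\item[(b)] Let $G:\Omega\times[0,1]\to\CP^1$ be a homotopy starting at $F\circ g$.
Suppose that each path $G(z,\cdot)$ is constant or avoids the critical values of $F$.
Then $G=F\circ\tilde G$ for a homotopy $\tilde G$ starting at $g$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Outside a finite set, $g$ is locally the composition of $F\circ g$ with a branch of
$F^{-1}$.
The remaining singularities are removable.

(b) Each path $G(z,\cdot)$ has a unique lift $\tilde G(z,\cdot)$ starting at $g(z)$.
The points $z$ whose paths avoid the critical values form an open set, over which
$\tilde G$ is continuous by the covering homotopy property.
At any other $z$, the path is constant; let $D$ be a small disk around its value.
For $z'$ near $z$, the path $G(z',\cdot)$ lies in $D$.
Its lift starts, and therefore stays, in the component of $F^{-1}(D)$ containing $g(z)$.
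This component shrinks to $g(z)$ as $D$ shrinks.
\end{proof}

\begin{prop}
\label{P:normal}
It suffices to prove Theorem \ref{T:cut} when $\eta_0$ is quasiconformal and both
$\eta_0$ and $\eta_1$ are holomorphic near $P$.
\end{prop}

\begin{proof}
By (F3), there is an isotopy $\theta_s$ relative to $P$ from $\theta_0=\eta_0$ to a
diffeomorphism $\theta_1$ holomorphic near $P$.
The critical values of $Q$ lie in $\eta_0(P)$.
Hence Lemma \ref{L:elem}(b) gives a homotopy $\tilde\theta_s$ with
$\tilde\theta_0=\eta_1$ and $Q\circ\tilde\theta_s=\theta_s\circ R$.
It is stationary on $R^{-1}(P)\supseteq P$.
It consists of homeomorphisms, since $Q$ and $\theta_s\circ R$ are coverings of the same
degree over $\CP^1-\eta_0(P)$.
By Lemma \ref{L:elem}(a), $\tilde\theta_1$ is holomorphic near $P$.
Now run $\theta_s$ backwards, then $\eta_t$, then $\tilde\theta_s$.
This is an admissible isotopy from $\theta_1$ to $\tilde\theta_1$ with cut set $Z_0$,
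and $\tilde\theta_1=\eta_1$ on $P$.
\end{proof}

We make this assumption from now on.
Consider the decreasing open sets
$$
A_0=\CP^1,\qquad A_n=\CP^1-\bigcup_{i=1}^nQ^{-i}(Z_0).
$$
They satisfy $Q(A_n)\subseteq A_{n-1}$, and their intersection is $A=\CP^1-Z$.
Put $H_0(z,t)=\eta_t^{-1}(z)$.
The path $H_0(z,\cdot)$ is constant if $z\in B$, and avoids $P$ if $z\notin B\cup Z_0$.

\begin{prop}
\label{P:H}
There are continuous maps $H_n:A_n\times[0,1]\to\CP^1$, $n\ge 1$, such that
$$
R(H_n(z,t))=H_{n-1}(Q(z),t),\qquad H_n(z,0)=H_{n-1}(z,1).
$$
The path $H_n(z,\cdot)$ is constant if $Q^{\circ n}(z)\in B$, and avoids $P$ otherwise.
\end{prop}

\begin{proof}
We argue by induction.
Let $z\in A_n$.
The map $R^{\circ(n-1)}$ sends the path $H_{n-1}(Q(z),\cdot)$ to
$H_0(Q^{\circ n}(z),\cdot)$, and $Q^{\circ n}(z)\notin Z_0$.
Since $R(P)\subseteq P$, the former path and all its lifts under $R$ are constant if
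$Q^{\circ n}(z)\in B$, and avoid $P$ otherwise.
Moreover,
$$
R(H_{n-1}(z,1))=H_{n-1}(Q(z),0).
$$
For $n=1$, this is the relation $R\circ\eta_1^{-1}=\eta_0^{-1}\circ Q$; for $n>1$, both
sides equal $H_{n-2}(Q(z),1)$.
Now apply Lemma \ref{L:elem}(b) with $F=R$ and $g=H_{n-1}(\cdot,1)$.
\end{proof}

Set $h_n=H_n(\cdot,0)$, so that $h_0=\eta_0^{-1}$ and $h_1=\eta_1^{-1}|_{A_1}$.
On $A_n$, we have
\begin{equation}
\label{E:h}
R\circ h_n=h_{n-1}\circ Q,\qquad \eta_0\circ R^{\circ n}\circ h_n=Q^{\circ n}.
\end{equation}
For $z\in A$, the path $H_n(z,\cdot)$ joins $h_n(z)$ to $h_{n+1}(z)$.
By \eqref{E:B}, the set $\eta_1(P)$ lies in $A$, and $h_n=\eta_1^{-1}$ on it for all
$n\ge 1$.
If $z\in A-\eta_1(P)$, then $h_1(z)\notin P$, and so $h_n(z)\notin P$ for all $n\ge 1$
by the last assertion of Proposition \ref{P:H}.

Put $\delta(w)=\dist(w,P)$, and equip $\CP^1-P$ with the metric
$$
\rho=ds/\delta.
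$$
We need just one estimate, which is proved in Section \ref{s:contr}.

\begin{lem}
\label{L:key}
There are $C>0$ and $\lambda>1$ such that
$$
\dist_\rho(h_n(z),h_{n+1}(z))\le C\lambda^{-n}
$$
for all $n\ge 1$ and all $z\in A-\eta_1(P)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T:cut} from Lemma \ref{L:key}]
Since $\delta$ is bounded above, the maps $h_n$ converge uniformly on $A$ in the
spherical metric.
Let $\Phi$ be the limit.
By \eqref{E:h}, we have $R\circ\Phi=\Phi\circ Q$.

To see that $\Phi$ is holomorphic, let $\mu_n$ be the Beltrami coefficient of
$\eta_0\circ R^{\circ n}$.
Then $|\mu_n|=|\mu_0|\circ R^{\circ n}$ almost everywhere, and $\mu_0$ vanishes near $P$.
By (F1), almost every orbit of $R$ converges to a cycle in $P$, so $\mu_n\to 0$ almost
everywhere.
By (F2), the normalized quasiconformal homeomorphisms $\psi_n$ with Beltrami
coefficients $\mu_n$ tend uniformly to the identity.
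The map $F_n=\eta_0\circ R^{\circ n}\circ\psi_n^{-1}$ is a rational function, and
\eqref{E:h} gives
$$
F_n\circ(\psi_n\circ h_n)=Q^{\circ n}\quad\text{on }A_n.
$$
By Lemma \ref{L:elem}(a), the map $\psi_n\circ h_n$ is holomorphic on the open set
$A_n\supseteq A$.
These maps converge to $\Phi$ uniformly on $A$, as required.

It remains to examine $\Phi$ over $P$.
We know that $\Phi=\eta_1^{-1}$ on $\eta_1(P)$.
The function $\log\delta$ is $1$-Lipschitz for $\rho$, so Lemma \ref{L:key} gives a
constant $c>0$ with
\begin{equation}
\label{E:lower}
\delta\circ\Phi\ge c\cdot\delta\circ\eta_1^{-1}\quad\text{on }A.
\end{equation}
Hence $\Phi^{-1}(p)=\{\eta_1(p)\}$ for $p\in P$.
The map $\eta_0$ conjugates $R|_{P'}$ to $Q|_B$, and the local degrees of $R$ and $Q$
at corresponding points agree.
Thus every cycle of $Q$ in $B$ is superattracting.
By \eqref{E:B}, if $z$ is close to $\eta_1(P)$, then all points $Q^{\circ n}(z)$,
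$n\ge 1$, are close to $B$, and so miss $Z_0$.
Therefore $A$ contains a neighborhood of $\eta_1(P)$.
There $\Phi$ is holomorphic in the usual sense, and \eqref{E:lower} shows that its
derivative does not vanish on $\eta_1(P)$.
\end{proof}

\section{Lengths of lifted paths}
\label{s:contr}

In this section, we prove Lemma \ref{L:key}.
For a path $\gamma$ in $\CP^1-P$, let $\ell(\gamma)$ be the infimum of the
$\rho$-lengths of piecewise smooth paths homotopic to $\gamma$ in $\CP^1-P$ with fixed
endpoints.
We show that lifting shrinks $\ell$ exponentially, and that $\ell$ is bounded on the
paths of $H_1$.

\begin{lem}
\label{L:exp}
There are $C_0>0$ and $\lambda>1$ such that
$$
\ell(\gamma)\le C_0\lambda^{-n}\,\ell(R^{\circ n}\circ\gamma)
$$
whenever $n\ge 0$ and the path $R^{\circ n}\circ\gamma$ avoids $P$.
\end{lem}

\begin{proof}
Outside $R^{-1}(P)$, the norm of $DR$ with respect to $\rho$ is the positive continuous
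function
$$
a(w)=\|DR(w)\|\,\frac{\delta(w)}{\delta(R(w))}.
$$
If $R$ has local degree $k$ at $x\in R^{-1}(P)$, then
$\|DR(w)\|/\delta(R(w))\sim k/\dist(w,x)$ as $w\to x$.
Thus $a$ extends to a continuous function $\CP^1\to(0,\infty]$, equal to the local
degree on $P$ and to $\infty$ on $R^{-1}(P)-P$.

The products $a_n=\prod_{j=0}^{n-1}a\circ R^{\circ j}$ tend to infinity at every point,
by (F1).
Indeed, on $J$, they are comparable to $\|DR^{\circ n}\|$.
Any orbit outside $J$ converges to a cycle over which the product of $a$ is at least $2$.
By compactness, the open sets $\{a_n>2\}$, $1\le n\le N$, cover the sphere for some $N$.
So any orbit segment splits into blocks of length at most $N$, each contributing a factor
greater than $2$, and a remainder of length less than $N$.
With $m=\min(1,\min a)>0$, we get
$$
a_n\ge m^N\,2^{\,n/N-1}.
$$
Outside $R^{-n}(P)$, the function $a_n$ is the norm of $DR^{\circ n}$ with respect to
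$\rho$.
Since $R^{\circ n}$ is a covering over $\CP^1-P$, homotopies of $R^{\circ n}\circ\gamma$
lift to homotopies of $\gamma$ in $\CP^1-R^{-n}(P)\subseteq\CP^1-P$.
The lemma follows with $\lambda=2^{1/N}$.
\end{proof}

The paths of $H_0$ may pass arbitrarily close to $V$, and $\ell$ need not be bounded on
them.
One lift removes this difficulty, because no point of $P$ is mapped to $V$.

\begin{lem}
\label{L:bound}
There is a constant $L$ such that $\ell(H_1(z,\cdot))\le L$ for all $z\in A_1-Q^{-1}(B)$.
\end{lem}

\begin{proof}
Write $\gamma_y=H_0(y,\cdot)$.
The path $H_1(z,\cdot)$ is a lift of $\gamma_y$ under $R$, where $y=Q(z)\notin B$.

First let $y$ be close to a point $b=\eta_0(p)$, $p\in P'$.
Choose a M\"obius coordinate $\xi$ vanishing at $p$ such that the closure of the disk
$D=\{|\xi|<1\}$ contains no other point of $P$.
On $D-\{p\}$, the metric $\rho$ is comparable to $|d\xi|/|\xi|$.
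Both $\xi\circ\eta_1^{-1}$ and $\xi\circ\eta_0^{-1}$ are holomorphic near $b$ and have
simple zeros at $b$.
Hence their ratio has a bounded holomorphic logarithm on a small open disk $U_b$ around
$b$.
Shrink $U_b$ so that $\gamma_y$ lies in $D-\{p\}$ for all $y\in U_b-\{b\}$.
The increment $I(y)$ of $\log\xi$ along $\gamma_y$ is a continuous logarithm of the same
ratio on the connected set $U_b-\{b\}$, so it is bounded too.
In $D-\{p\}$, the path $\gamma_y$ is homotopic to the spiral
$\xi=\xi(\gamma_y(0))\,e^{tI(y)}$, whose length in the metric $|d\xi|/|\xi|$ is $|I(y)|$.
Thus $\ell(\gamma_y)$ is bounded for $y\in U_b-\{b\}$, and Lemma \ref{L:exp} bounds
$\ell(H_1(z,\cdot))$.

Now let $y$ lie outside all the disks $U_b$.
These points form a compact set, so their paths $\gamma_y$ lie in a compact set $K$
disjoint from $P'=R(P)$.
The lifts lie in the compact set $R^{-1}(K)$, which is disjoint from $P$.
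Choose $\eps>0$ with $\delta\ge 2\eps$ on $R^{-1}(K)$.
Cover the sphere by finitely many open disks whose preimages under $R$ have only
components of diameter less than $\eps$.
Since $H_0$ is uniformly continuous, there is an integer $M$, independent of $y$, such
that $\gamma_y$ maps each interval $[j/M,(j+1)/M]$ into one of these disks.
Each of the $M$ corresponding pieces of $H_1(z,\cdot)$ lies in the disk of radius $\eps$
around its initial point.
On that disk $\delta\ge\eps$, so the piece is homotopic to a radial segment of
$\rho$-length at most $1$.
Hence $\ell(H_1(z,\cdot))\le M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:key}]
If $Q^{\circ n}(z)\in B$, then $h_n(z)=h_{n+1}(z)$.
Otherwise, $R^{\circ(n-1)}$ maps the path $H_n(z,\cdot)$ to
$H_1(Q^{\circ(n-1)}(z),\cdot)$, which avoids $P$.
By Lemmas \ref{L:exp} and \ref{L:bound},
$$
\dist_\rho(h_n(z),h_{n+1}(z))\le\ell(H_n(z,\cdot))\le C_0L\,\lambda^{1-n}.
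$$
This proves the lemma, and with it Theorem \ref{T:cut} and the Main Theorem.
\end{proof}

\end{document}
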